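\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}_N}
\newcommand{\E}{\mathscr{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\av}{av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Relaxation Times and Scaling Limits\\ of the Weakly Asymmetric ABC Model}
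\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ABC model on a ring of $N$ sites, with equal densities and asymmetry $\beta/N$. Its invariant measure tilts a closed planar walk by the enclosed area, and has a phase transition at $\beta_c=2\pi\sqrt3$. We prove that the relaxation time is asymptotic to a constant times $N^2$ for $\beta<\beta_c$, $N^{5/2}$ in the critical window, and $N^3$ for $\beta>\beta_c$, and we identify the three constants. This settles the problem left open by Bertini, Cancrini and Posta. On the same time scales, the first Fourier mode of the stationary process converges respectively to an Ornstein--Uhlenbeck process, to a diffusion in a quartic potential, and to a Brownian motion on a circle.
\end{abstract}

\tableofcontents

\section{Introduction}

Exclusion processes are among the few many-particle systems whose approach to equilibrium can be described precisely. The basic quantity is the \textit{relaxation time}, the inverse of the spectral gap of the generator. For symmetric exclusion on a ring of $N$ sites it is of order $N^2$, the lifetime of the slowest mode of the heat equation. With one species, adding a drift leaves the invariant measure uniform. With several species, even a weak drift can produce a phase transition.

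The standard example is the \textit{ABC model} of Evans, Kafri, Koduvely and Mukamel \cite{ekkm}. Three species exchange places on a ring, with rates favouring the cyclic order $A,B,C$. At equal densities the process is reversible, although its invariant measure has long-range interactions. Clincy, Derrida and Evans \cite{cde} found that an asymmetry $\beta/N$ produces a continuous transition at $\beta_c=2\pi\sqrt3$. The minimisers of the free energy were determined rigorously in \cite{aclmms}; see also \cite{ff}. The typical profile is flat for $\beta\le\beta_c$, and is a translate of a fixed non-constant profile for $\beta>\beta_c$.

Much less is known about the dynamics. Bertini, Cancrini and Posta \cite{bcp} proved that the relaxation time is $O(N^2)$ when $\beta$ is sufficiently small, and at least of order $N^3$ when $\beta>\beta_c$. They left open whether the first bound extends to all $\beta<\beta_c$, and whether the second has the correct order. To our knowledge these are still the best results, so that no polynomial upper bound is available outside a perturbative range of $\beta$.

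The physics literature makes precise predictions, based on \textit{fluctuating hydrodynamics}. According to Gerschenfeld and Derrida \cite{gd11,gd12}, near $\beta_c$ the first Fourier mode of the density obeys a cubic Langevin equation on the time scale $N^{5/2}$. According to Bodineau and Derrida \cite{bd}, above $\beta_c$ the position of the profile diffuses on the time scale $N^3$; see also \cite{bb}. Behaviour of this kind has been established for non-conservative mean-field systems, such as the Curie--Weiss model \cite{dlp} and plane rotators \cite{bgp}. There the drift is a function of the empirical measure. In the ABC model the dynamics are local and conservative, and the drift involves products of neighbouring spins.

Related techniques appear in a paper of Gon\c calves, Hairer and Ricciuti \cite{ghr} on a different system, a corner flip interface whose invariant measure is tilted by its area. They develop two devices for such measures. In their replacement lemma \cite[Lemma~3.4]{ghr}, they count the moves between consecutive level sets of a global observable, and so project the Dirichlet form onto that observable. In their one-block estimate \cite[Lemma~4.7]{ghr}, they make up for the lack of exchangeability by inserting the Radon--Nikodym factor $\sigma$ of an exchange. The ABC measure is also an area tilt, and we use the first device for a boundary estimate (Lemma~\ref{lem:boundary}) when we reduce its slow dynamics to a finite-dimensional problem.

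\subsection{Main Results}

Theorem~\ref{thm:gap} gives the \textit{sharp asymptotics of the spectral gap} for every $\beta>0$, and throughout the window $\beta-\beta_c=O(N^{-1/2})$. The exponents are $2$, $\frac52$ and $3$. In particular, both questions left by \cite{bcp} have a positive answer.

Theorem~\ref{thm:fluct} describes the \textit{equilibrium fluctuations} of the first Fourier mode on these time scales. At equal densities, it derives from the particle system the critical Langevin equation and the diffusion of the phase predicted in \cite{gd11,gd12,bd}.

For the proofs, we cut the ring into $K$ macroscopic blocks and condition on the composition of each. The area then splits into a sum over blocks. For large $K$ each block is at high temperature, whatever the value of $\beta$. This gives a conditional Poincar\'e inequality and correlations of order $1/N$, from which we compute the law of the block compositions up to a slowly varying factor. We then project the Dirichlet form onto these compositions, using long exchanges weighted by $\sigma$. The resulting free energy has no local minima other than the global ones, which yields compactness of slowly relaxing functions. Sending $K\to\infty$ identifies the constants.

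The projection owes much to the two-scale arguments of \cite{ly,govw}. The treatment of saddle points is a standard one, used for instance in \cite{ms}, and the final passage to the limit follows the ideas of \cite{ks}.

\subsection{Outline}

Section~\ref{sec:model} contains the definitions and the two theorems. Section~\ref{sec:proj} carries out the reduction to finite dimension. In Section~\ref{sec:limit} we prove compactness, control the nonlinear term and conclude. Appendix~\ref{app:land} analyses the free energy, and Appendix~\ref{app:corr} proves the estimates inside the blocks.

\section{The Model and Main Results}\label{sec:model}

Let $N$ be a multiple of $3$, and identify $\T_N=\mathbb Z/N\mathbb Z$ with $\{1,\dots,N\}$. We represent the species $A,B,C$ by $1,\omega,\omega^2$, where $\omega=e^{2\pi i/3}$. The configurations with equal densities form the set
\[
\Omega_N:=\Big\{\zeta\in\{1,\omega,\omega^2\}^{\T_N}:\ \sum_x\zeta_x=0\Big\}.
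\]
Let $\zeta^{xy}$ be $\zeta$ with the spins at $x$ and $y$ exchanged. Put $\nabla_{xy}f(\zeta):=f(\zeta^{xy})-f(\zeta)$ and $\nabla_x:=\nabla_{x,x+1}$. For $\beta>0$ we set
\[
b:=\beta/\beta_c,\qquad \kappa:=2\pi b=\beta/\sqrt3 .
\]
The ABC model has generator
\[
\mathcal L^Nf:=\sum_{x\in\T_N}c_x\nabla_xf,\qquad c_x(\zeta):=\exp\Big(-\frac\kappa N\Im(\bar\zeta_x\zeta_{x+1})\Big).
\]
Thus the pairs $AB$, $BC$, $CA$ are reversed at rate $e^{-\beta/2N}$, and the pairs $BA$, $CB$, $AC$ at rate $e^{\beta/2N}$. The spins are the steps of a closed planar walk, whose signed area is
\[
Y(\zeta):=\frac12\sum_{1\le x<y\le N}\Im(\bar\zeta_x\zeta_y).
\]
The next fact goes back to \cite{ekkm}.

\begin{lemma}
The probability measure $\mu=\mu_N$ on $\Omega_N$ proportional to $e^{2\kappa Y/N}$ is reversible for $\mathcal L^N$.
\end{lemma}
\begin{proof}
Since $\sum_x\zeta_x=0$, the area is invariant under cyclic shifts. Hence $\nabla_xY=-\Im(\bar\zeta_x\zeta_{x+1})$ for every $x\in\T_N$, and $c_x(\zeta)^2=\mu(\zeta^{x,x+1})/\mu(\zeta)$.
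\end{proof}

We identify $\CC$ with $\mathbb R^2$, with scalar product $u\cdot v=\Re(\bar uv)$. On $\T=\mathbb R/\mathbb Z$ we write $\langle\phi,\xi\rangle=\int\phi\cdot\xi$, $e_k(u)=e^{2\pi iku}$ and $\hat\xi_k=\int\bar e_k\xi$, for functions and for measures $\xi$. Let $\triangle$ be the open triangle with vertices $1,\omega,\omega^2$. A spin with mean $z\in\triangle$ equals $\alpha$ with probability $\rho_\alpha(z):=(1+2\alpha\cdot z)/3$. The profiles carrying no current are the solutions of
\begin{equation}\label{eq:ode}
z'=i\kappa(z-\bar z^2).
\end{equation}
In terms of densities, this reads $\rho_A'=\beta\rho_A(\rho_C-\rho_B)$, together with its cyclic permutations.

\begin{lemma}\label{lem:ode}
Up to translation, \eqref{eq:ode} has exactly one solution in $\triangle$ of minimal period $1/k$ for each integer $1\le k<b$. The only other $1$-periodic solution in $\triangle$ is $0$. For $b>1$, the solution $z_*$ of minimal period $1$ satisfies $z_*(\cdot+\frac13)=\omega z_*$ and has a non-zero first Fourier coefficient.
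\end{lemma}

The classification is known \cite{aclmms}. We reprove it in Appendix~\ref{app:land}, because we also need the derivative of the period. For $b>1$ we translate $z_*$ so that its first Fourier coefficient is a number $r_\beta>0$. We set $z_\vartheta:=z_*(\cdot+\vartheta)$ for $\vartheta\in\T$, and
\begin{equation}\label{eq:D}
D_\beta:=\bigg(\int_\T\sum_\alpha\frac{(\rho_\alpha(z_*)-\frac13)^2}{\rho_\alpha(z_*)}\bigg)^{-1}.
\end{equation}

\subsection{Relaxation Time}

The Dirichlet form and the spectral gap are
\[
\D(f,g):=\frac12\sum_x\mu[c_x\nabla_xf\,\nabla_xg],\qquad \gap_N:=\inf_f\frac{\D(f)}{\Var_\mu(f)},
\]
where $\D(f)=\D(f,f)$. We distinguish high, critical and low temperature. Each regime has an amplitude scale $s_N$ and a time scale $\tau_N:=N^3/s_N^2$:
\[
\begin{array}{llll}
\text{(H)}& b\in(0,1)\text{ fixed},& s_N=N^{1/2},&\tau_N=N^2;\\
\text{(C)}& b=1+\theta N^{-1/2},\ \theta\in\mathbb R\text{ fixed},& s_N=N^{1/4},&\tau_N=N^{5/2};\\
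\text{(L)}& b>1\text{ fixed},& s_N=1,&\tau_N=N^3.
\end{array}
\]
Let $\gamma_\theta$ be the probability measure on $\CC$ with density proportional to $\exp(\theta|w|^2-\frac13|w|^4)$. Let $\Lambda(\theta)>0$ be the infimum of $\gamma_\theta[|\nabla G|^2]/\Var_{\gamma_\theta}(G)$.

\begin{theorem}[Spectral Gap]\label{thm:gap}
As $N\to\infty$ along multiples of $3$,
\[
\tau_N\gap_N\longrightarrow
\begin{cases}
4\pi^2(1-\beta/\beta_c)&\text{in regime (H)},\\
2\pi^2\Lambda(\theta)&\text{in regime (C)},\\
4\pi^2D_\beta&\text{in regime (L)}.
\end{cases}
\]
\end{theorem}

For $\beta>2\beta_c$ there are stationary profiles with several domains of each species. The theorem implies that they create no exponentially long time scale, however large the fixed value of $\beta$.

\subsection{Equilibrium Fluctuations}

Let $\pi^N:=\frac1N\sum_x\zeta_x\delta_{x/N}$ be the empirical measure. We denote by $W^N_t$ the value of $s_N\hat\pi^N_1$ at time $\tau_Nt$, for the process started from $\mu_N$.

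\begin{theorem}[Equilibrium Fluctuations]\label{thm:fluct}
For every $T>0$, the process $W^N$ converges in law in $D([0,T],\CC)$ to the stationary process $W$ given by
\[
\begin{array}{ll}
dW_t=-4\pi^2(1-b)W_t\,dt+2\pi\,dB_t&\text{in regime (H)},\\[2pt]
dW_t=4\pi^2\big(\theta-\tfrac23|W_t|^2\big)W_t\,dt+2\pi\,dB_t&\text{in regime (C)},\\[2pt]
W_t=r_\beta\exp\big(2\pi i(\vartheta_0+\sqrt{2D_\beta}\,\Re B_t)\big)&\text{in regime (L)}.
\end{array}
\]
Here $B$ is a standard planar Brownian motion, and $\vartheta_0$ is uniform on $\T$ and independent of $B$.
\end{theorem}

\begin{remark}
Equal densities are needed for reversibility, which we use throughout. We make no claim about unequal densities.
\end{remark}

\section{Projection of the Dirichlet Form}\label{sec:proj}

In this section we describe $\mu$ conditionally on the block compositions. We then bound the Dirichlet form from below by a form acting on these compositions, and compute their law.

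We write $\|f\|$ for the norm in $L^2(\mu)$. The parameter $\beta$ stays bounded, the number of blocks $K$ is at least a large constant $K_0$ depending on that bound, and $N$ is large depending on $K$. Constants denoted by $C$ depend on neither $K$ nor $N$. Those in $C_K$, $c_K$ and $O_K(\cdot)$ may depend on $K$ and on the parameter $\eps$ below.

\subsection{Blocks and Correlations}

As in \cite{ghr}, we introduce the Radon--Nikodym factor $\sigma_{xy}(\zeta):=\mu(\zeta^{xy})/\mu(\zeta)$. It satisfies
\begin{equation}\label{eq:sigma}
|\log\sigma_{xy}|\le\frac{2\beta|x-y|}N,\qquad
|\nabla_{uv}\log\sigma_{xy}|\le\frac CN\quad\text{if }\{u,v\}\cap\{x,y\}=\emptyset .
\end{equation}
The first bound holds because an exchange is a product of $2|x-y|-1$ adjacent exchanges. The second holds because $Y$ is quadratic with bounded coefficients. Each partial product of those adjacent exchanges is a bijection of $\Omega_N$ which changes $\mu$ by a bounded factor. The Cauchy--Schwarz inequality therefore gives, for $x<y$,
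\begin{equation}\label{eq:move}
\mu[(\nabla_{xy}f)^2]\le C(y-x)\sum_{x\le u<y}\mu[(\nabla_uf)^2],
\qquad\text{so}\qquad
\sum_{x,y}\mu[(\nabla_{xy}f)^2]\le CN^3\D(f).
\end{equation}
Using $\zeta_x^2=\bar\zeta_x$, the current $j_x:=c_x(\zeta_x-\zeta_{x+1})$ can be written as
\begin{equation}\label{eq:current}
j_x=\cosh\Big(\frac\beta{2N}\Big)(\zeta_x-\zeta_{x+1})+\frac i{\sqrt3}\sinh\Big(\frac\beta{2N}\Big)(\zeta_x+\zeta_{x+1}-2\bar\zeta_x\bar\zeta_{x+1}).
\end{equation}

For $z\in\triangle$ let $S(z):=\sum_\alpha\rho_\alpha(z)\log(3\rho_\alpha(z))$. The inverse of its Hessian $S''(z)$ is the covariance matrix of a spin with mean $z$, namely $\Sigma(z)v=\frac12(v+\bar z\bar v)-(z\cdot v)z$. By a \textit{profile} we mean a function $z$ on $\T$ with mean zero and values in a compact subset of $\triangle$. With $Z(u):=\int_0^uz$, its free energy and chemical potential are
\[
\mathcal F(z):=\int_\T S(z)-\kappa\langle iZ,z\rangle=\int_\T S(z)-b\sum_{k\ne0}\frac{|\hat z_k|^2}k,
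\qquad h(z):=\nabla S(z)-2i\kappa Z .
\]
The derivative of $\mathcal F$ in a direction $\xi$ of mean zero is $\langle h(z),\xi\rangle$. Wherever $z$ is differentiable,
\begin{equation}\label{eq:gradient}
\Sigma(z)\,h(z)'=z'-i\kappa(z-\bar z^2).
\end{equation}

For $1\le j\le K$ let $B_j:=(\frac{j-1}K,\frac jK]$ and $I_j:=\{x:x/N\in B_j\}$. Put $\Pi\xi:=(\int_{B_j}\xi)_{j\le K}$, and
\[
\PP:=\Big\{a\in\CC^K:\sum_ja_j=0,\ Ka_j\in\triangle\ \forall j\Big\},\qquad
\PP_\eps:=\{a\in\PP:\rho_\alpha(Ka_j)\ge\eps\ \forall j,\alpha\}.
\]
The next lemma is proved in Appendix~\ref{app:land}.

\begin{lemma}\label{lem:za}
For each $a\in\PP$ there is a unique profile $z^a$ which solves \eqref{eq:ode} on every $B_j$ and satisfies $\Pi z^a=a$. It depends smoothly on $(a,\kappa)$ in the uniform norm. The function $h(z^a)$ has a constant value $h_j$ on $B_j$, and $F(a):=\mathcal F(z^a)$ satisfies $dF(a)[v]=\sum_jh_j\cdot v_j$.
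\end{lemma}

Our global observable is $a=\Pi\pi^N$, which records the composition of each block. Let $\nu$ be its law, and $\mu_a$ the conditional measure given $a$. We write $\tilde f(a):=\mu_a[f]$, and $\Var_a$, $\Cov_a$ for the variance and covariance under $\mu_a$. The following estimates are proved in Appendix~\ref{app:corr}.

\begin{theorem}[Conditional Correlations]\label{thm:block}
For every $a$ and every function $f$ with values in a Hilbert space,
\begin{equation}\label{eq:poincare}
\mu_a[|f-\tilde f|^2]\le C\,\frac KN\sum_j\sum_{x,y\in I_j}\mu_a[|\nabla_{xy}f|^2].
\end{equation}
Moreover, for $a\in\PP$, $x\ne y$ and functions $\varphi,\psi$ bounded by one,
\begin{equation}\label{eq:corr}
\big|\Cov_a(\varphi(\zeta_x),\psi(\zeta_y))\big|+\big|\mu_a[\zeta_x]-z^a(x/N)\big|\le C_K/N .
\end{equation}
\end{theorem}

We record two consequences. First, by \eqref{eq:move},
\begin{equation}\label{eq:fast}
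\|f-\tilde f\|^2\le CK^{-2}N^2\D(f).
\end{equation}
Second, applying \eqref{eq:poincare} to $f$ and then to $|f-\tilde f|^2$, we obtain
\begin{equation}\label{eq:conc}
\mu_a[|f-\tilde f|^4]\le CN^{-2}
\end{equation}
whenever every exchange inside a block changes $f$ by at most $1/N$.

\subsection{Level Set Estimates}

We first discard the compositions in which some block is nearly free of some species. The argument counts moves between level sets, as in \cite[Lemma~3.4]{ghr}.

\begin{lemma}\label{lem:boundary}
If $\eps$ is small enough, depending on $K$, then for every $f$,
\[
\mu[f^2\one_{\{a\notin\PP_{2\eps}\}}]\le C_KN\D(f)+C_Ke^{-c_KN}\|f\|^2 .
\]
\end{lemma}
\begin{proof}
Fix $j$ and $\alpha$. Let $n=\frac NK\rho_\alpha(Ka_j)+O(1)$ be the number of spins $\alpha$ in $I_j$, and put $\Theta_k:=\mu[f^2\one_{\{n=k\}}]$. A configuration with $n=k$ admits $(|I_j|-k)(N/3-k)$ exchanges which increase $n$. A configuration with $n=k+1$ is reached by at most $(k+1)N$ such exchanges. We sum the inequality $f(\zeta)^2\le2f(\zeta^{xy})^2+2(\nabla_{xy}f)^2$ over these exchanges. Since $\log\sigma_{xy}$ is bounded, we get for $k\le N/(4K)$
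\[
\Theta_k\le C_K\frac{k+1}N\Theta_{k+1}+\frac{C_K}{N^2}\sum_{x,y}\mu[\one_{\{n=k\}}(\nabla_{xy}f)^2],
\]
with a constant independent of $\eps$. For small $\eps$, the first coefficient is at most $\frac12$ for all $k\le4\eps N/K$. Iterating up to that level and summing over $k\le3\eps N/K$ gives the claim, by \eqref{eq:move}.
\end{proof}

Call $a'$ a \textit{neighbour} of $a$, written $a'\sim a$, if it results from exchanging a spin $\alpha$ of $I_j$ with a spin $\alpha'\ne\alpha$ of $I_{j+1}$, for some $j<K$. Thus $a'_j-a_j=a_{j+1}-a'_{j+1}=(\alpha'-\alpha)/N$. The possible values of $a$ in $\PP_\eps$ are the points of a translated lattice of mesh $1/N$ and dimension $2K-2$, and these moves include a basis of the lattice.

\begin{lemma}[Projection Lemma]\label{lem:proj}
For every $\eps>0$ and every $f$,
\[
\sum_{a\in\PP_\eps}\sum_{a'\sim a}\nu(a)\big(\tilde f(a')-\tilde f(a)\big)^2\le C_KN\D(f).
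\]
\end{lemma}
\begin{proof}
Let $\av$ denote the average over the pairs $x\in I_j$, $y\in I_{j+1}$ with $\zeta_x=\alpha$ and $\zeta_y=\alpha'$. The number of these pairs depends only on $a$, and is at least $c_KN^2$. Every configuration of the level set $a'$ is reached by the same number of such exchanges. Hence $\mu_a[\av\sigma_{xy}f(\zeta^{xy})]$ is a multiple of $\tilde f(a')$, with a factor independent of $f$. Taking $f=1$ shows that the factor is $\mu_a[\av\sigma_{xy}]$, which is bounded below by \eqref{eq:sigma}. Therefore
\[
\tilde f(a')-\tilde f(a)=\frac{\mu_a[\av\sigma_{xy}\nabla_{xy}f]+\Cov_a(f,\av\sigma_{xy})}{\mu_a[\av\sigma_{xy}]} .
\]
An exchange inside a block changes $O(N)$ terms of $\av\sigma_{xy}$ by a bounded amount, and the others by $O(1/N)$. So \eqref{eq:conc} gives $\Var_a(\av\sigma_{xy})\le C_K/N$. It follows that
\[
\big(\tilde f(a')-\tilde f(a)\big)^2\le\frac{C_K}{N^2}\sum_{x,y}\mu_a[(\nabla_{xy}f)^2]+\frac{C_K}N\Var_a(f).
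\]
We average over $a$ and use \eqref{eq:move} and \eqref{eq:fast}.
\end{proof}

\subsection{The Projected Measure}

\begin{lemma}\label{lem:marginal}
For every $\eps>0$ and all lattice points $a,a'\in\PP_\eps$,
\[
\log\frac{\nu(a')}{\nu(a)}=-N\big(F(a')-F(a)\big)+O_K(|a-a'|).
\]
\end{lemma}
\begin{proof}
By convexity, $a$ and $a'$ are joined by a lattice path in $\PP_{\eps/2}$ with $O_K(N|a-a'|)$ steps. So it suffices to treat neighbours. Let $x$ be the last site of $I_j$. The exchange at $(x,x+1)$ changes $\mu$ by a factor $e^{O(1/N)}$, whence
\[
\nu(a)\,\mu_a(\zeta_x=\alpha,\zeta_{x+1}=\alpha')=e^{O(1/N)}\,\nu(a')\,\mu_{a'}(\zeta_x=\alpha',\zeta_{x+1}=\alpha).
\]
Let $z_-$ and $z_+$ be the left and right limits of $z^a$ at $j/K$. They stay in a compact subset of $\triangle$. By \eqref{eq:corr}, up to an error $O_K(1/N)$ the quantity $\log(\nu(a')/\nu(a))$ equals
\[
\log\frac{\rho_\alpha(z_-)\rho_{\alpha'}(z_+)}{\rho_{\alpha'}(z_-)\rho_\alpha(z_+)}
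=(\alpha'-\alpha)\cdot\big(\nabla S(z_+)-\nabla S(z_-)\big)=(\alpha'-\alpha)\cdot(h_{j+1}-h_j).
\]
By Lemma~\ref{lem:za}, this is $-N(F(a')-F(a))+O_K(1/N)$.
\end{proof}

It remains to describe $F$. Let $\mathcal M:=\{0\}$ in regimes (H) and (C), and $\mathcal M:=\{\Pi z_\vartheta:\vartheta\in\T\}$ in regime (L). From now on $\eps$ is so small that Lemma~\ref{lem:boundary} applies and $\mathcal M\subset\PP_{3\eps}$.

\begin{proposition}\label{prop:land}
The following statements hold, where in regime (C) items i) and ii) refer to $b=1$.
\begin{enumerate}[i)]
\item At every critical point of $F$ outside $\mathcal M$, the Hessian has a negative eigenvalue. Such points exist only in regime (L).
\item The set of minimisers of $F$ on $\PP_\eps$ is $\mathcal M$.
\item Near $\mathcal M$ there are smooth coordinates $(w,y)$ in which $F=\mathrm{const}+V(w)+|y|^2$, as follows.

In regime (H), $w=a$, there is no variable $y$, and $V=F$ has the positive definite Hessian given by
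\begin{equation}\label{eq:hess0}
\tfrac12F''(0)[v,v]=\min\Big\{\sum_{k\ne0}(1-b/k)|\hat\xi_k|^2:\ \Pi\xi=v\Big\}.
\end{equation}

In regime (C), $w\in\CC$, the coordinates and $V$ depend smoothly on $\delta:=b-1$, and
\begin{gather}
V(w)=-\delta|w|^2+\tfrac13|w|^4+O_K\big(|w|^5+|\delta||w|^3+\delta^2|w|^2\big),\label{eq:landau}\\
\|z^a-we_1\|_\infty=O_K\big(|w|^2+|\delta||w|+|y|\big).\label{eq:slowman}
\end{gather}

In regime (L), $w\in\T$, $V=0$, and the point with coordinates $(w,0)$ is $\Pi z_w$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app:land}.

\section{Spectral Gap and Equilibrium Fluctuations}\label{sec:limit}

Both theorems will follow from the convergence of the forms $\E_N:=\tau_N\D$. In each regime we define a slow variable $M_N$, a measure $\gamma$, a space $\mathcal C$ of test functions and a limiting form $\E$.
\begin{itemize}
\item[(H)] $M_N=(\sqrt N\hat\pi^N_k)_{k\ne0}$, and $\gamma$ is the product of the Gaussian measures with densities proportional to $e^{-(1-b/k)|w_k|^2}$. The space $\mathcal C$ is spanned by the $C_c^\infty$ functions of finitely many coordinates, and $\E(G)=2\pi^2\sum_kk^2\gamma[|\nabla_{w_k}G|^2]$.
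\item[(C)] $M_N=N^{1/4}\hat\pi^N_1$, $\gamma=\gamma_\theta$, $\mathcal C=C_c^\infty(\CC)$ and $\E(G)=2\pi^2\gamma[|\nabla G|^2]$.
\item[(L)] $M_N=\frac1{2\pi}\arg\hat\pi^N_1$ (with $\arg0:=0$), $\gamma$ is uniform on $\T$, $\mathcal C=C^\infty(\T)$ and $\E(G)=D_\beta\gamma[(G')^2]$.
\end{itemize}
Define $\mathcal A$ on $\mathcal C$ by $\E(H,G)=-\gamma[H\mathcal AG]$. Weighted Laplacians on complete manifolds are essentially self-adjoint on $C_c^\infty$ \cite[Section~3.2]{bgl}. Hence so is $\mathcal A$ on $\mathcal C$; in regime (H) we apply this to each finite set of coordinates, and mode $k$ relaxes at rate $4\pi^2k(k-b)$. The spectral gap of $\mathcal A$ is the constant in Theorem~\ref{thm:gap}, and the associated stationary diffusion gives the process $W$ of Theorem~\ref{thm:fluct}.

\subsection{Static Limits and Compactness}

In regimes (H) and (C), put $V_N(w):=NV(w/s_N)$. This converges locally uniformly to $\frac12F''(0)[w,w]$ and to $-\theta|w|^2+\frac13|w|^4$, respectively. Since $V$ is smooth in $(w,\delta)$, the expansion \eqref{eq:landau} can be differentiated. After shrinking the chart of Proposition~\ref{prop:land}, we therefore have on its rescaled domain
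\begin{equation}\label{eq:confine}
\min\{V_N(w),\ w\cdot\nabla V_N(w)\}\ge c_K|w|^2-C_K .
\end{equation}

\begin{lemma}\label{lem:static}
The variable $a$ lies in the chart outside an event of probability at most $C_Ke^{-c_KN}$. In the chart, $s_N|w|$ and $\sqrt N|y|$ have moments of every order bounded in $N$. The law of $M_N$ converges to $\gamma$. In regimes (C) and (L), $M_N-s_Nw\to0$ in probability. In regime (H), for every function $\phi$,
\begin{equation}\label{eq:L2}
N\mu[\langle\phi,\pi^N\rangle^2]\le\frac CN\sum_x|\phi(x/N)|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:boundary} with $f=1$, Lemma~\ref{lem:marginal}, Proposition~\ref{prop:land} and \eqref{eq:confine}. By \eqref{eq:corr} and \eqref{eq:conc}, the first Fourier coefficients of $\pi^N$ and $z^a$ differ by $O_K(N^{-1/2})$ in $L^2$. Together with item iii) of Proposition~\ref{prop:land}, this gives $M_N-s_Nw\to0$ in regimes (C) and (L).

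In regime (L), $|\hat\pi_1^N|\to r_\beta$ in probability. The law of $\hat\pi^N_1$ is invariant under multiplication by $e^{2\pi i/N}$, so $M_N$ becomes uniform.

In the other two regimes $a\to0$ in probability, so the error in Lemma~\ref{lem:marginal} is negligible. So is the oscillation of $NF$ on a lattice cell, because $dF(0)=0$. By Riemann summation, the law of $s_Nw$ converges to the one with density proportional to $\exp(-\lim V_N)$. This settles regime (C).

In regime (H), we obtain \eqref{eq:L2} by taking $K=K_0$. The conditional variance is bounded by \eqref{eq:poincare}, and the conditional mean by \eqref{eq:corr} and $\|z^a\|_\infty\le C_K|a|$. For every $K$, \eqref{eq:hess0} identifies the limit law of $\sqrt Na$ as that of $\sum_kw_k\Pi e_k$ under $\gamma$. We approximate each $e_k$ by functions constant on the blocks, use \eqref{eq:L2}, and let $K\to\infty$. This proves the convergence of $M_N$.
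\end{proof}

\begin{definition}
Functions $f_N\in L^2(\mu_N)$ \textit{converge strongly} to $f\in L^2(\gamma)$ if there are $H^n\in\mathcal C$ with $H^n\to f$ in $L^2(\gamma)$ and $\lim_n\limsup_N\|f_N-H^n(M_N)\|=0$.
\end{definition}

By Lemma~\ref{lem:static}, the choice of the sequence $H^n\to f$ does not matter, and strong convergence implies convergence of means and inner products.

\begin{proposition}[Compactness]\label{prop:compact}
If $\|f_N\|$ and $\E_N(f_N)$ are bounded, then a subsequence converges strongly to some $f$. In regimes (C) and (L), $f$ belongs to the Sobolev space $H^1(\gamma)$.
\end{proposition}
\begin{proof}
By \eqref{eq:fast} and Lemma~\ref{lem:boundary},
\begin{equation}\label{eq:step0}
\|f_N-\tilde f_N\one_{\PP_{2\eps}}\|^2\le\frac{Cs_N^2}{K^2N}+o(1).
\end{equation}
Let $u_N$ be the multilinear interpolation of $\tilde f_N$ on the lattice cells. Let $\lambda_N$ be the probability measure on $\PP_\eps$ with density proportional to $e^{-NF}$. By Lemma~\ref{lem:marginal}, the mass of a cell contained in $\PP_\eps$ is comparable to the $\nu$-mass of each of its corners. Lemma~\ref{lem:proj}, applied with $\eps/2$, thus gives
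\begin{equation}\label{eq:H1}
\lambda_N[u_N^2]\le C_K,\qquad\lambda_N[|\nabla u_N|^2]\le C_KN^3\D(f_N)\le C_Ks_N^2 .
\end{equation}
In the other direction, if $g_N$ has Lipschitz constant $O(s_N)$, then
\begin{equation}\label{eq:back}
\nu[(\tilde f_N-g_N)^2\one_{\PP_{2\eps}}]\le C_K\lambda_N[(u_N-g_N)^2\one_{\PP_{3\eps/2}}]+o(1).
\end{equation}

We first show that $u_N$ concentrates near $\mathcal M$. Let $e$ be a unit vector, and let $v$ be Lipschitz and supported in the interior of $\PP_\eps$. Writing $v=e^{NF/2}g$ and integrating by parts, we find
\[
\lambda_N[(\partial_ev)^2]\ge\lambda_N\Big[v^2\Big(\frac{N^2}4(\partial_eF)^2-\frac N2\partial_e^2F\Big)\Big].
\]
Near a non-critical point we can choose $e$ so that the bracket is at least $c_KN^2$. Near a critical point outside $\mathcal M$ we can make it at least $c_KN$, by Proposition~\ref{prop:land}, and such points occur only when $s_N=1$. We apply the inequality to $u_N$ multiplied by finitely many fixed cutoff functions, and use \eqref{eq:H1}. It follows that the integral of $u_N^2$ over the part of $\PP_{3\eps/2}$ outside any fixed neighbourhood of $\mathcal M$ tends to zero. After one more cutoff we may therefore assume that $u_N$ is compactly supported in the chart, and \eqref{eq:H1} still holds.

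In the chart, $\lambda_N$ is comparable to the normalised product measure $e^{-NV(w)}dw\,e^{-N|y|^2}dy$. Extend $u_N$ by zero to all $y$, and let $v_N(s_Nw)$ be its Gaussian average over $y$. By the Gaussian Poincar\'e inequality, the squared $L^2$ distance between $u_N$ and this average is $O_K(s_N^2/N)$. This tends to zero in regimes (C) and (L), while in regime (H) there is nothing to average.

By \eqref{eq:H1}, $v_N$ is bounded in $H^1(\T)$ in regime (L), and in $H^1(e^{-V_N}dw)$ otherwise. In the latter case, if $d$ is the dimension of $w$, then
\[
\int v_N^2\,(w\cdot\nabla V_N-d)\,e^{-V_N}=2\int v_N\,w\cdot\nabla v_N\,e^{-V_N}.
\]
With \eqref{eq:confine} and the Cauchy--Schwarz inequality, this bounds $\int|w|^2v_N^2e^{-V_N}$. By Rellich's theorem, a subsequence of $v_N$ converges in $L^2_{\rm loc}$ with no loss of mass at infinity, and its limit lies in the limiting weighted space $H^1$. Let $H$ be smooth and compactly supported. By \eqref{eq:back}, the upper limit of $\|\tilde f_N\one_{\PP_{2\eps}}-H(s_Nw)\|$ is as small as we wish once $H$ is close to that limit. (Here $H(s_Nw)$ is set to zero outside the chart.)

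In regimes (C) and (L), the proposition now follows from \eqref{eq:step0} and Lemma~\ref{lem:static}. In regime (H), \eqref{eq:L2} allows us to approximate $s_Nw=\sqrt Na$ by a linear function of finitely many coordinates of $M_N$. So, along a subsequence, $f_N$ is within $C/K$ of $H(M_N)$ for some $H\in\mathcal C$. A diagonal argument in $K$ gives a sequence of such functions, which is Cauchy in $L^2(\gamma)$ by Lemma~\ref{lem:static}.
\end{proof}

\subsection{Test Functions and the Nonlinear Term}

In regimes (C) and (L), the product $\bar\zeta_x\bar\zeta_{x+1}$ in \eqref{eq:current} gives a large contribution to the accelerated drift. The next proposition shows that this contribution is small when tested against functions of bounded energy.

\begin{proposition}\label{prop:test}
To each $G\in\mathcal C$ one can associate functions $G_N$ on $\Omega_N$ such that $\|G_N-G(M_N)\|\to0$ and:
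\begin{enumerate}[i)]
\item $\E_N(G_N,H_N)\to\E(G,H)$ for all $G,H\in\mathcal C$;
\item for each $K\ge K_0$, all large $N$ and every $f$,
\[
|\E_N(f,G_N)|\le C_K\|f\|+CK^{-1}\E_N(f)^{1/2}.
\]
The constants depend on $G$. In regime (H) the last term can be omitted.
\end{enumerate}
\end{proposition}
\begin{proof}
We regard $\pi^N$ as an element of the Sobolev space $\mathcal H:=H^{-4}(\T;\CC)$, and take $G_N=\Psi(\pi^N)$ for a suitable functional $\Psi$. In regimes (H) and (C) we simply set $G_N=G(M_N)$.

In regime (L), choose $\phi_*$ with $\phi_*'=-D_\beta S''(z_*)z_*$. The right side is multiplied by $\omega$ under a shift by $\frac13$, so it has mean zero and $\phi_*$ is periodic. The integrand in \eqref{eq:D} is $z_*\cdot S''(z_*)z_*$. Hence
\begin{equation}\label{eq:phi}
\langle\phi_*,z_*'\rangle=1,\qquad\langle\phi_*',\Sigma(z_*)\phi_*'\rangle=D_\beta .
\end{equation}
Put $\phi_\vartheta:=\phi_*(\cdot+\vartheta)$, and let $\chi\in C_c^\infty(0,\infty)$ equal one near $r_\beta$. Define
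\[
\Psi(z):=\chi(|\hat z_1|)\big(G(\vartheta)+G'(\vartheta)\langle\phi_\vartheta,z-z_\vartheta\rangle\big),\qquad\vartheta=\tfrac1{2\pi}\arg\hat z_1 .
\]
Then $\Psi(z_\vartheta)=G(\vartheta)$, and \eqref{eq:phi} gives $d\Psi(z_\vartheta)=G'(\vartheta)\phi_\vartheta$. By \eqref{eq:corr}, \eqref{eq:conc} and Lemma~\ref{lem:static}, $\pi^N-z_{M_N}\to0$ in $\mathcal H$ in probability. Thus $\|G_N-G(M_N)\|\to0$.

In all regimes, $\|d\Psi\|\le Cs_N$ and $\|d^2\Psi\|\le Cs_N^2$ on bounded subsets of $\mathcal H$. All quantities below are polynomially bounded in $N$, so we may ignore the event that $a$ lies outside the chart.

i) By polarisation we may take $H=G$. We have
\[
\nabla_x\pi^N=\tfrac1N(\zeta_x-\zeta_{x+1})(\delta_{(x+1)/N}-\delta_{x/N}),
\]
which has norm $O(N^{-2})$ in $\mathcal H$. Let $\phi:=s_N^{-1}d\Psi(\pi^N)$, a random function which is bounded in $H^4$. Taylor's formula gives
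\[
\E_N(G_N)=\mu\Big[\frac1{2N}\sum_x\big(\phi'(x/N)\cdot(\zeta_x-\zeta_{x+1})\big)^2\Big]+o(1).
\]
By \eqref{eq:corr} and \eqref{eq:conc}, the measure $\frac1{2N}\sum_x(\zeta_x-\zeta_{x+1})^{\otimes2}\delta_{x/N}$ differs from $\Sigma(z^a)$ by $O_K(N^{-1/2})$ in $L^2(\mu;H^{-1})$. So $\E_N(G_N)=\mu[\langle\phi',\Sigma(z^a)\phi'\rangle]+o(1)$. In regimes (H) and (C), $\Sigma(z^a)\to\frac12\mathrm{Id}$ and $\phi=\sum_k\nabla_{w_k}G(M_N)\,e_k$, with only $k=1$ present in (C). In regime (L) we use \eqref{eq:phi}. In each case Lemma~\ref{lem:static} gives the limit $\E(G)$.

ii) Let $J_N:=N^2\mathcal L^N\pi^N$. Taylor's formula gives
\begin{equation}\label{eq:LG}
\tau_N\mathcal L^NG_N=\frac N{s_N^2}\,d\Psi(\pi^N)[J_N]+O(1).
\end{equation}
By \eqref{eq:current}, we have in $\mathcal H$
\[
J_N=(\pi^N)''-i\kappa\Big(\pi^N-\frac1N\sum_x\bar\zeta_x\bar\zeta_{x+1}\delta_{x/N}\Big)'+O(1/N).
\]
Put $\J(z):=z''-i\kappa(z-\bar z^2)'$. By \eqref{eq:corr}, the conditional means of $\pi^N$ and $J_N$ are $z^a+O_K(1/N)$ and $\tilde J_N=\J(z^a)+O_K(1/N)$. By \eqref{eq:conc}, both variables deviate from their conditional means by at most $CN^{-1/2}$ in $L^4(\mu;\mathcal H)$.

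Let $R$ denote functions of $a$ whose moments of every order are bounded in $N$, for fixed $K$. We claim that
\begin{equation}\label{eq:claim}
\|\J(z^a)\|_{\mathcal H}\le RN^{-1/2},\qquad|d\Psi(z^a)[\J(z^a)]|\le Rs_N^2/N .
\end{equation}
In regime (H), both bounds follow from $\|z^a\|_\infty\le RN^{-1/2}$.

In regime (C), \eqref{eq:slowman} gives $z^a=we_1+\xi$, with $|w|\le RN^{-1/4}$ and $\|\xi\|_\infty\le RN^{-1/2}$. The linear part of $\J$ multiplies $e_1$ by $4\pi^2(b-1)=O(N^{-1/2})$, and the first bound follows. The function $(\overline{we_1})^2$ has no component along $e_1$, so the first Fourier coefficient of $\J(z^a)$ is at most $RN^{-3/4}$. This is the second bound.

In regime (L), $\J(z^a)$ vanishes on $\mathcal M$, which gives the first bound. For the second, it suffices to show that $a\mapsto d\Psi(z^a)[\J(z^a)]$ vanishes to second order on $\mathcal M$. By translation invariance, this amounts to $\langle\phi_*,d\J(z_*)[\xi]\rangle=0$ for $\xi$ of mean zero, and by density we may take $\xi$ smooth. Put $\mathsf Q:=dh(z_*)$, which is symmetric on functions of mean zero. Since $h(z_*)'=0$, \eqref{eq:gradient} gives $d\J(z_*)[\xi]=(\Sigma(z_*)(\mathsf Q\xi)')'$. Hence
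\[
\langle\phi_*,d\J(z_*)[\xi]\rangle=D_\beta\langle z_*,(\mathsf Q\xi)'\rangle=-D_\beta\langle\mathsf Qz_*',\xi\rangle=0,
\]
because $\mathsf Qz_*'=2i\kappa z_*(0)$ is constant. This proves \eqref{eq:claim}.

We now write
\[
d\Psi(\pi^N)[J_N]=d\Psi(z^a)[\tilde J_N]+\big(d\Psi(\pi^N)-d\Psi(z^a)\big)[J_N]+d\Psi(z^a)[J_N-\tilde J_N].
\]
The second term is at most $Cs_N^2\|\pi^N-z^a\|_{\mathcal H}\|J_N\|_{\mathcal H}$. By \eqref{eq:claim}, the first two terms therefore have norm $O_K(s_N^2/N)$ in $L^2(\mu)$. Through \eqref{eq:LG}, they contribute at most $C_K\|f\|$ to $\E_N(f,G_N)=-\mu[f\tau_N\mathcal L^NG_N]$.

The third term $X$ has conditional mean zero, and $\|X\|\le Cs_NN^{-1/2}$ with $C$ independent of $K$. By \eqref{eq:fast},
\[
\frac N{s_N^2}|\mu[fX]|\le C\frac{\sqrt N}{s_N}\|f-\tilde f\|\le\frac CK\,\E_N(f)^{1/2}.
\]
In regime (H), the middle expression is also at most $C\|f\|$.
\end{proof}

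\subsection{Characterisation of the Limit}

Let $f_N$ converge strongly to $f$, as in Proposition~\ref{prop:compact}. We claim that
\begin{equation}\label{eq:weak}
\E_N(f_N,G_N)\longrightarrow-\gamma[f\mathcal AG]\qquad\text{for every }G\in\mathcal C.
\end{equation}
Choose $H^n\in\mathcal C$ converging to $f$, in $H^1(\gamma)$ in regimes (C) and (L), and in $L^2(\gamma)$ in regime (H). Proposition~\ref{prop:test}, applied to $f_N-H^n_N$, gives
\[
\limsup_{N\to\infty}\big|\E_N(f_N,G_N)+\gamma[H^n\mathcal AG]\big|\le C_K\|f-H^n\|_{L^2(\gamma)}+C/K,
\]
with constants independent of $n$. We let $n\to\infty$ and then $K\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Testing with $G_N$ gives $\limsup\tau_N\gap_N\le\E(G)/\Var_\gamma(G)$ for every non-constant $G\in\mathcal C$. The infimum of the right side is the spectral gap of $\mathcal A$.

Conversely, consider a subsequence along which $\tau_N\gap_N\to\lambda$. Let $f_N$ be corresponding eigenfunctions, with mean zero and norm one. By Proposition~\ref{prop:compact}, a further subsequence converges strongly to some $f$ with mean zero and norm one. By \eqref{eq:weak}, $\lambda\gamma[fG]=-\gamma[f\mathcal AG]$ for all $G\in\mathcal C$. By essential self-adjointness, $f$ is an eigenfunction of $-\mathcal A$ with eigenvalue $\lambda$. Hence $\lambda$ is at least the spectral gap of $\mathcal A$.
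\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Suppose that $g_N\to g$ strongly, and put $f_N:=(1-\tau_N\mathcal L^N)^{-1}g_N$. Then $\|f_N\|^2+\E_N(f_N)\le\|g_N\|^2$. By \eqref{eq:weak}, every strong limit point $f$ satisfies $\gamma[f(1-\mathcal A)G]=\gamma[gG]$ for $G\in\mathcal C$. By Proposition~\ref{prop:compact}, $f_N$ therefore converges strongly to $(1-\mathcal A)^{-1}g$.

The function $\lambda\mapsto e^{-t\lambda}$ is a uniform limit on $[0,\infty)$ of polynomials in $(1+\lambda)^{-1}$. By the spectral theorem, $e^{t\tau_N\mathcal L^N}g_N\to e^{t\mathcal A}g$ strongly. Strong convergence is also preserved under multiplication by a bounded continuous function of $M_N$. The Markov property then gives the convergence of the finite-dimensional distributions of $M_N$. Those of $W^N$ follow, using in regime (L) that $|\hat\pi_1^N|\to r_\beta$ in probability.

For tightness we use the forward--backward decomposition of \cite{lz}. By reversibility, each increment of $W^N$ is half the difference of increments of two Dynkin martingales, one for the process and one for its time reversal. Their jumps are $O(s_NN^{-2})$, and their predictable quadratic variations grow at rate at most $C\tau_NN\cdot s_N^2N^{-4}=C$. By Aldous's criterion both sequences of martingales are tight, and their limit points are continuous. Since $W^N_0$ is tight, so is $W^N$.
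\end{proof}

\appendix

\section{Stationary Profiles and the Free Energy}\label{app:land}

\subsection{Stationary Profiles}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Let $P(z):=27\prod_\alpha\rho_\alpha(z)=1-3|z|^2+2\Re z^3$. Equation \eqref{eq:ode} reads $z'=-\frac{i\kappa}6\nabla P(z)$, and $\log P$ is strictly concave on $\triangle$. So the orbits in $\triangle\setminus\{0\}$ are the strictly convex curves $\{P=p\}$, $0<p<1$. They are run anticlockwise, since $\Im(\bar zz')=\kappa(|z|^2-\Re z^3)>0$.

The triangle has area $3\sqrt3/4$. By the coarea formula, the period is $\ell(p)=\frac6\kappa\cdot\frac{3\sqrt3}4\,g(p)$, where $g$ is the density of $P$ under the uniform law on $\triangle$. By Dirichlet's integral, the $n$-th moment of $P$ is
\[
\frac{2\cdot27^n(n!)^3}{(3n+2)!}=\frac{(1)_n}{(4/3)_n}\cdot\frac{(1)_n}{(5/3)_n},
\]
where $(x)_n$ is the rising factorial. So $P$ is distributed as a product of independent $\mathrm{Beta}(1,\frac13)$ and $\mathrm{Beta}(1,\frac23)$ variables, and
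\[
g(p)=\frac29\int_p^1(1-x)^{-2/3}(x-p)^{-1/3}x^{-2/3}\,dx .
\]
Substituting $x=1-(1-p)t$, we get
\begin{equation}\label{eq:period}
\ell(p)=\frac{\sqrt3}\kappa\int_0^1t^{-2/3}(1-t)^{-1/3}\big(1-(1-p)t\big)^{-2/3}\,dt .
\end{equation}
Hence $\ell'<0$, $\ell(0+)=\infty$ and $\ell(1-)=2\pi/\kappa=1/b$. This proves the classification.

Multiplication by $\omega$ preserves the equation and each orbit, so it acts as a shift by a third of the period. In particular, $z_*$ contains only Fourier modes $k\equiv1\pmod3$. By strict convexity of the orbit, $\Re z_*'$ changes sign exactly twice. It is therefore not orthogonal to the trigonometric polynomial of degree one with the same signs. Since the modes $0$ and $-1$ of $z_*$ vanish, mode $1$ does not.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:za}]
For $q$ in the closed triangle, let $\Phi(q)$ be the average over $[0,1/K]$ of the solution of \eqref{eq:ode} started from $q$. We have $\|d\Phi-\mathrm{Id}\|\le C/K\le\frac12$, so $\Phi$ is bi-Lipschitz. The flow preserves $\triangle$ and each of its sides, and by convexity so does $\Phi$. Thus $\Phi(\triangle)$ is both open and closed in $\triangle$, and $\Phi$ is a diffeomorphism of $\triangle$.

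On $B_j$, the profile $z^a$ must be the solution started from $\Phi^{-1}(Ka_j)$. By \eqref{eq:gradient}, $h(z^a)$ is constant on $B_j$. Finally, $dF(a)[v]=\langle h(z^a),\partial_vz^a\rangle$ and $\Pi\partial_vz^a=v$.
\end{proof}

\subsection{Critical Points and Normal Forms}

\begin{proof}[Proof of Proposition~\ref{prop:land}]
On functions of mean zero, the Hessian of $\mathcal F$ at $z$ is the symmetric form
\[
Q(\xi,\eta)=\langle\mathsf Q\xi,\eta\rangle,\qquad\mathsf Q\xi=S''(z)\xi-2i\kappa\,\Xi,\qquad\Xi(u)=\int_0^u\xi .
\]
We have $S''\ge\mathrm{Id}$, and $\|\Xi\|_2\le\|\xi\|_2/K$ if $\Pi\xi=0$. So $Q$ is positive definite on $\ker\Pi$, at every profile. It follows that $z^a$ minimises $\mathcal F$ among the profiles with $\Pi z=a$.

At $z=z^a$, the function $\mathsf Q\,\partial_vz^a=\partial_vh(z^a)$ is constant on each block. So $\partial_vz^a$ is $Q$-orthogonal to $\ker\Pi$, and
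\begin{equation}\label{eq:schur}
F''(a)[v,v]=Q(\partial_vz^a,\partial_vz^a)=\min\{Q(\xi,\xi):\Pi\xi=v\}.
\end{equation}
Thus $F''(a)$ has a negative direction exactly when $Q$ does. Moreover, $v\mapsto\partial_vz^a$ maps the kernel of $F''(a)$ bijectively onto that of $Q$, with inverse $\Pi$.

i) The point $a$ is critical when all the $h_j$ coincide, that is, when $z^a$ is continuous on $\T$. So the critical points correspond to the solutions listed in Lemma~\ref{lem:ode}. At $z=0$ we have $Q(\xi,\xi)=2\sum_{k\ne0}(1-b/k)|\hat\xi_k|^2$, which has a negative direction if $b>1$.

Suppose that $z$ has minimal period $1/k$ with $k\ge2$, and take $\xi=z'\one_{[0,1/k]}$. Since $S''(z)z'=2i\kappa z$, we have $\mathsf Q\xi=2i\kappa z(0)\one_{[0,1/k]}$. Hence $Q(\xi,\xi)=0$. But $z(0)\ne0$, so $\mathsf Q\xi$ is not constant and $\xi$ is not in the kernel of $Q$. Therefore $Q$ is not positive semidefinite.

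ii) Lemma~\ref{lem:boundary} with $f=1$ shows that $\nu(\PP_\eps\setminus\PP_{2\eps})$ is exponentially small, while some lattice point of $\PP_{2\eps}$ has mass at least $N^{-2K}$. By Lemma~\ref{lem:marginal}, $F\ge\min_{\PP_\eps}F+c_K$ on $\PP_\eps\setminus\PP_{2\eps}$. The minimisers are therefore interior points, and by i) they lie in $\mathcal M$. Since $F$ is constant on $\mathcal M$, the claim follows.

iii) In regime (H), \eqref{eq:hess0} is a case of \eqref{eq:schur}.

In regime (L), $\mathcal M$ is an embedded circle, since the smooth map $a\mapsto z^a$ recovers $z_\vartheta$. Let $\xi$ be in the kernel of $Q$ at $z_*$. Then $\mathsf Q\xi$ is constant, so $\xi$ is a $1$-periodic solution of $(S''(z_*)\xi)'=2i\kappa\xi$. This is the linearisation of \eqref{eq:ode}. Its solutions are spanned by $z_*'$ and $\eta=\partial_pz^{(p)}$, where $z^{(p)}$ is a smooth family of solutions through $z_*$ with $P(z^{(p)})=p$. Differentiating $z^{(p)}(\cdot+\ell(p))=z^{(p)}$ gives $\eta(\cdot+1)-\eta=-\ell'(p)z_*'$, which is non-zero by \eqref{eq:period}. So the kernel is spanned by $z_*'$. By ii), $F''$ is then positive definite in the directions normal to $\mathcal M$. The normal bundle of a circle in Euclidean space is trivial, and the Morse--Bott lemma gives the coordinates.

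In regime (C), at $b=1$ the kernel of $Q$ at $0$ is $\CC e_1$. Decompose $a=\Pi(we_1)+a^\perp$ orthogonally. For small $(w,\delta)$, the function $F$ has a unique and non-degenerate local minimum $a^\perp(w,\delta)$ near $0$ in the second variable. Let $V(w)$ be its value. The Morse lemma with parameters gives the coordinate $y$. Since $a^\perp(0,\delta)=0$ and $\partial_wa^\perp(0,0)=0$, we have $a^\perp(w,\delta)=O_K(|w|^2+|\delta||w|)$. Also $z^0=0$ for every $\delta$, and at $\delta=0$ the derivative of $z^a$ in the direction $\Pi(we_1)$ is $we_1$. This proves \eqref{eq:slowman}.

To compute $V$, we use $S(z)=|z|^2-\frac13\Re z^3+\frac12|z|^4+O(|z|^5)$. Suppose that $\xi$ has mean zero and $\|\xi\|_\infty=O_K(|w|^2+|\delta||w|)$. Then, up to the error in \eqref{eq:landau},
\[
\mathcal F(we_1+\xi)=-\delta|w|^2+\tfrac12|w|^4+\sum_{k\ne0}\Big(1-\frac1k\Big)|\hat\xi_k|^2-\Re(w^2\hat\xi_{-2}).
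\]
The right side is at least $-\delta|w|^2+\frac13|w|^4$, with equality for $\xi=\frac13\bar w^2e_{-2}$. Together with \eqref{eq:slowman} at $y=0$, this gives the lower bound in \eqref{eq:landau}. For the upper bound take $z=we_1+\frac13\bar w^2e_{-2}$. The spaces $\CC\,\Pi e_1$ and $\CC\,\Pi e_{-2}$ are orthogonal for $K\ge4$, so $V(w)\le F(\Pi z)\le\mathcal F(z)$.
\end{proof}

\section{Correlation Functions Inside the Blocks}\label{app:corr}

Here we prove Theorem~\ref{thm:block}. The terms of $Y$ involving two different blocks add up to a function of $a$. Hence $\mu_a$ is a product over the blocks. By tensorisation, it suffices to work in a single block $I$, of size $m=N/K+O(1)$, and with real-valued functions.

\subsection{The Poincar\'e Inequality}

A high-temperature bound for exchanges on the complete graph is also the basis of the upper bound in \cite{bcp}. We need arbitrary compositions and a Lipschitz contraction, which we obtain by path coupling \cite{bud}. Consider the reversible generator
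\[
\mathcal G:=\frac1m\sum_{\{x,y\}\subset I}\sqrt{\sigma_{xy}}\,\nabla_{xy}.
\]
By \eqref{eq:sigma}, every rate is $\frac1m(1+O(1/K))$. Fix a species $\alpha_0$ which occupies at least $m/3$ sites of $I$. Call two configurations adjacent if they differ by exchanging a spin $\alpha_0$ with a different spin. In the resulting graph distance, any exchange has length at most $3$.

Let $\zeta$ and $\zeta'=\zeta^{xy}$ be adjacent, with $\zeta_y=\alpha_0$. The exchange $\{x,y\}$ acts independently in the two copies, and merges them. We pair the other moves as follows.
\begin{itemize}
\item Suppose $u\ne y$ and $\zeta_u=\alpha_0$. We pair $\{x,u\}$ in $\zeta$ with $\{y,u\}$ in $\zeta'$, which merges the copies. We pair $\{y,u\}$ in $\zeta$ with $\{x,u\}$ in $\zeta'$, which changes nothing.
\item Every other exchange is paired with itself. The copies remain adjacent.
\end{itemize}
Paired moves occur together at the smaller of their two rates, and separately at the excess rate. By \eqref{eq:sigma}, the excess is $O(\frac1{mN})$ for each of the $O(m^2)$ exchanges avoiding $x$ and $y$, and $O(\frac1{mK})$ for each of the $O(m)$ others. So the distance increases, by at most $3$, at total rate $O(1/K)$. The copies merge at rate at least $\frac13-O(1/K)$.

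For $K\ge K_0$, the distance between adjacent configurations thus has drift at most $-\frac14$. Applying this to $1+t\mathcal G$ for small $t$ and iterating, we obtain
\begin{equation}\label{eq:lip}
\mathrm{Lip}(e^{t\mathcal G}g)\le e^{-t/4}\,\mathrm{Lip}(g).
\end{equation}
Taking for $g$ a non-constant eigenfunction shows that $\mathcal G$ has spectral gap at least $\frac14$. This proves \eqref{eq:poincare}.

\subsection{One- and Two-Point Functions}

Let $x\in I$ and $f=\varphi(\zeta_x)$. Only $m-1$ exchanges affect $f$, so \eqref{eq:lip} gives
\[
|\Cov_a(f,g)|=\bigg|\int_0^\infty\frac1{2m}\sum_{\{u,v\}}\mu_a\big[\sqrt{\sigma_{uv}}\,\nabla_{uv}f\,\nabla_{uv}e^{t\mathcal G}g\big]\,dt\bigg|\le C\,\mathrm{Lip}(g).
\]
Let $g_y$ be uniformly bounded functions of $(\zeta_y,\zeta_{y+1})$. Any sum of the $g_y$ with coefficients of modulus one has a bounded Lipschitz constant. Hence
\begin{equation}\label{eq:l1}
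\sum_y|\Cov_a(f,g_y)|\le C .
\end{equation}

Put $k_y:=\Cov_a(f,\zeta_y)$. For a bond $(y,y+1)$ inside $I$, detailed balance gives $\mu_a[j_y]=0$. If the bond does not contain $x$, it also gives $\mu_a[fj_y]=0$. By \eqref{eq:current}, we then have $k_{y+1}-k_y=\frac1N\Cov_a(f,g_y)$, with $g_y$ as above. By \eqref{eq:l1}, the absolute values of these differences add up to $O(1/N)$. If $x\pm1\in I$, then also $k_{x+1}-k_{x-1}=O(1/N)$, because $\sigma_{x-1,x+1}=1+O(1/N)$.

Thus the numbers $k_y$, $y\in I\setminus\{x\}$, agree up to $O(1/N)$. Their sum is $-k_x=O(1)$, since $\sum_{y\in I}\zeta_y$ is fixed. So each of them is $O_K(1/N)$. The same holds with $\bar\zeta_y$ in place of $\zeta_y$. Every function of one spin is a linear combination of $1$, $\zeta_y$ and $\bar\zeta_y$, and the covariance bound in \eqref{eq:corr} follows.

Finally, let $q_x:=\mu_a[\zeta_x]$. The identity $\mu_a[j_x]=0$, together with \eqref{eq:current} and the covariance bound, gives
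\[
q_{x+1}-q_x=\frac{i\kappa}N\big(q_x-\bar q_x^2\big)+O_K(N^{-2})
\]
inside $I=I_j$. Let $q$ be the value of $q_x$ at the first site of the block, and let $z$ be the solution of \eqref{eq:ode} on $B_j$ started from $q$. By Gr\"onwall's lemma, $q_x=z(x/N)+O_K(1/N)$. Since $\frac1N\sum_{x\in I}q_x=a_j$, we get $\Phi(q)=Ka_j+O_K(1/N)$, where $\Phi$ is the map from the proof of Lemma~\ref{lem:za}. As $\Phi$ is bi-Lipschitz, $z=z^a+O_K(1/N)$ on $B_j$. This finishes the proof of Theorem~\ref{thm:block}. \qed

\end{document}
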